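# Integral Hecke algebras of finite monoids of Lie type

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $M$ be a finite monoid of Lie type, split or twisted, with Borel subgroup $B$. We prove that the structure constants of its Hecke algebra, in Solomon's original normalisation, are polynomials in the $q_s-1$ with nonnegative integer coefficients, determined by the Renner monoid. We give a presentation of $\operatorname{End}_{kM}(k[M/B])$ over every commutative ring $k$, including the defining characteristic. We extend polynomiality and positivity to all parabolic subgroups. We also prove a structure theorem over $\mathbb Z[\mathbf q_s]$, without inverting the parameters, and classify the simple modules of every specialisation to a field.

## 1. Introduction

### 1.1. Previous results

Let $\varepsilon=|B|^{-1}\sum_{b\in B}b$, and let $R$ be the Renner monoid of $M$. For $M=M_n(\mathbb F_q)$, Solomon [S90] defined a length $\ell$ on $R$ and proved that the basis $q^{\ell(r)}\varepsilon r\varepsilon$ of $\varepsilon\mathbb CM\varepsilon$ has structure constants in $\mathbb Z[q]$. In [S95] he announced an extension to reductive monoids, which seems not to have appeared.

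Putcha [P93, P97] developed the one-parameter theory over *Laurent* polynomials; see also [ACT, §3]. He found the multiplication rules, the identity elements of the orbit algebras, and the irreducible representations. Renner [R05, §8.3] singled out integrality as the delicate point. Multiplying every nonidentity basis element by a large power of $q$ clears denominators, so the substantial question concerns natural bases such as Solomon's.

The strongest general statement I know is Godelle's [Go, Theorems 0.1 and 0.2]. Using a different length function, he constructs a one-parameter algebra over $\mathbb Z[q]$. He states that it specialises to the complex Hecke algebra of any finite reductive monoid, and deduces integrality in his normalisation. We cannot build on this, for two reasons. (References are to the arXiv version.)

First, the proof uses the formula $BeB\cdot BrB=BerB$ of [Go, Proposition 0.3], which is false. In $M_2(\mathbb F_q)$, take $e=E_{11}$ and let $s$ be the transposition matrix. For $b,b'\in B$ we have $ebsb'e=b_{12}b'_{11}e$. Thus $BeB\cdot BseB=BeB\cup\{0\}$, and
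$$(\varepsilon e\varepsilon)(q\,\varepsilon s\varepsilon)(\varepsilon e\varepsilon)=(q-1)\,\varepsilon e\varepsilon+[0],$$
where $[0]$ is the basis element given by the zero matrix. Relation (HEC5) of [Go] requires the value $q[0]$.

Second, one parameter cannot suffice. Both $SL_2(q)$ and $SU_3(q)$ have $R=\mathbb Z/2$. The two eigenvalues of the nontrivial basis element have ratio $-q$ in the first case and $-q^3$ in the second, under every normalisation.

More is known for $M_n(\mathbb F_q)$. With $q$ invertible there are presentations [HR], and cellular and matrix decompositions [Pa, CLWY]. Gay and Hivert [GH] study a combinatorial degeneration at $q=0$. Arcis, Espinoza and Flores [AEF] study double cosets of the unipotent subgroup.

### 1.2. Setting

Let $R$ be a finite monoid whose unit group $W$ is a Coxeter group with generating set $S$. Assume that its idempotents commute and that $R=EW$, where $E$ is the set of idempotents. Write $h\le e$ if $he=h$. We call $(R,\Lambda,S)$ a *Renner system* if the following hold.

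- **(R1)** $\Lambda$ is a set of representatives for the $W$-conjugacy classes in $E$. Every pair $h\le e$ in $E$ is simultaneously conjugate into $\Lambda$.
- **(R2)** For $e\in\Lambda$ there are $K_e\subseteq J_e\subseteq S$ with $\{w:we=ew\}=W_{J_e}$ and $\{w:we=e\}=\{w:ew=e\}=W_{K_e}$.
- **(R3)** Put $I_e=J_e\setminus K_e$. If $h\le e$ in $\Lambda$, then $I_h\subseteq I_e$.

These axioms hold for all finite generalised Renner–Coxeter systems of [Go]. The group $W$ need not be crystallographic.

Let $\Phi$ be the root system of $(W,S)$, with simple roots $\alpha_s$. Write $W^J$ and ${}^JW$ for the minimal representatives of $W/W_J$ and $W_J\backslash W$. Write $w_0$ and $w_J$ for the longest elements of $W$ and $W_J$. Every $r\in R$ has a unique *normal form* (see §2)
$$r=xuez,\qquad e\in\Lambda,\quad x\in W^{J_e},\quad u\in W_{I_e},\quad z\in{}^{J_e}W.$$

Take one indeterminate for each conjugacy class of reflections. Denote the one attached to $s_\alpha$ by $\mathbf q_\alpha$, and put $\mathbf q_s=\mathbf q_{\alpha_s}$. Set
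$$\mathcal Z=\mathbb Z[\mathbf q_s:s\in S],\qquad \mathcal Z_+=\mathbb N[\mathbf q_s-1:s\in S].$$
Every monomial lies in $\mathcal Z_+$. For $w\in W$, let $\mathbf q_w$ be the product of the $\mathbf q_s$ along a reduced word. Define
$$\delta_e=\prod_{\alpha\in\Phi^+\setminus\Phi_{J_e}}\mathbf q_\alpha,\qquad \mathbf q_r=\mathbf q_x\mathbf q_u\,\frac{\delta_e}{\mathbf q_z},\qquad \mathbf m_r=\mathbf q_x\mathbf q_u .$$
The degree of $\mathbf q_r$ is the Solomon–Renner length of $r$. The unique element of $WeW$ with $\mathbf q_r=1$ is $\nu_e=e\,w_{J_e}w_0$.

Of a *finite monoid of Lie type* $M$ we use only the following standard properties [P89, P94, R95, R05]. We take them as our hypotheses. They hold in particular for every finite reductive monoid.

- **(M1)** The unit group $G$ is a finite group of Lie type in characteristic $p$. It has a split $BN$-pair with $B=HU$ and $W=N/H$, and root subgroups $X_\alpha$ [Ca, Ch. 2].
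- **(M2)** There is a set $\Lambda$ of idempotents centralising $H$ such that, with $\bar N=\langle N,\Lambda\rangle$ and $R=\bar N/H$, the triple $(R,\Lambda,S)$ is a Renner system.
- **(M3)** $M=\bigsqcup_{r\in R}BrB$.
- **(M4)** For $e\in\Lambda$, the standard Levi subgroup $L_{J_e}$ centralises $e$, and $X_\alpha e=\{e\}=eX_{-\alpha}$ for $\alpha\in\Phi^+\setminus\Phi_{J_e}$.

Given $M$, we specialise $\mathbf q_s$ to $q_s=|X_{\alpha_s}|$. We write $q_r,m_r$ for the values of $\mathbf q_r,\mathbf m_r$.

For standard parabolic subgroups $P',P$ and a commutative ring $k$, we have
$$\operatorname{Hom}_{kM}(k[M/P'],k[M/P])=k[M/P]^{P'}.$$
This module has the *double coset basis* $[Z]=\sum_{xP\subseteq Z}xP$, for $Z\in P'\backslash M/P$. Put $\mathcal H_k(M,B)=\operatorname{End}_{kM}(k[M/B])^{\mathrm{op}}$. For $k=\mathbb C$ this is $\varepsilon\mathbb CM\varepsilon$. The averaging idempotent of a subgroup $Q$ is written $\varepsilon_Q$.

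### 1.3. New results

**Theorem A (integrality and positivity).** *For every Renner system there is a unique associative $\mathbb Z[\mathbf q_s^{\pm1}]$-algebra $\mathcal L$, with basis $(A_r)_{r\in R}$ and identity $A_1$, in which the elements $T_r=\mathbf q_rA_r$ satisfy*
$$T_sT_r=\begin{cases}T_{sr}&\text{if }\mathbf q_{sr}=\mathbf q_s\mathbf q_r,\\ \mathbf q_sT_r&\text{if }sr=r,\\ \mathbf q_sT_{sr}+(\mathbf q_s-1)T_r&\text{otherwise},\end{cases}\qquad\quad T_{\nu_e}T_r=\frac{\mathbf q_r}{\mathbf q_{\nu_er}}\,T_{\nu_er}.$$
*The structure constants of the basis $(T_r)$ lie in $\mathcal Z_+$. So do those of the basis $D_r=\mathbf m_rA_r$.*

We therefore have two $\mathcal Z$-algebras, $\mathcal H=\bigoplus\mathcal ZT_r$ and $\mathcal D=\bigoplus\mathcal ZD_r$. Both contain the generic Iwahori–Hecke algebra $\mathcal H(W)$.

**Theorem B (Solomon's problem).** *Let $M$ be a finite monoid of Lie type.*

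1. *For $r\in WeW$ we have*
$$q_r\,\varepsilon r\varepsilon=|B\nu_eB|^{-1}\sum_{x\in BrB}x.$$
*These elements span over $\mathbb Z$ a ring isomorphic to $\mathbb Z\otimes_{\mathcal Z}\mathcal H$, and they correspond to the $T_r$.*
2. *For every commutative ring $k$, the map $D_r\mapsto[BrB]$ is an isomorphism $k\otimes_{\mathcal Z}\mathcal D\cong\mathcal H_k(M,B)$.*
3. *For standard parabolic subgroups $P'',P',P$, consider composition of homomorphisms $k[M/P'']\to k[M/P']\to k[M/P]$. Its structure constants in the double coset bases are values of polynomials in $\mathcal Z_+$. These polynomials depend only on the Renner system and the types of the three subgroups.*
4. *For $n\in\bar N$ with image $r$, put $y_n=q_r\,\varepsilon_Un\varepsilon_U$. The distinct $y_n$ form a basis of $\varepsilon_U\mathbb QM\varepsilon_U$ with nonnegative integer structure constants.*

Put $\Pi_s=T_s+1-\mathbf q_s=A_s^{-1}$. For a reduced word $w=s_1\cdots s_l$, put $\Pi_w=\Pi_{s_1}\cdots\Pi_{s_l}=A_{w^{-1}}^{-1}$.

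**Theorem C (integral presentation).** *The $\mathcal Z$-algebra $\mathcal D$ is generated by $\mathcal H(W)$ and the $A_e$ for $e\in\Lambda$, with defining relations $A_1=1$ and*

- **(P1)** *$T_sA_e=A_eT_s$ for $s\in I_e$;*
- **(P2)** *$T_sA_e=A_eT_s=\mathbf q_sA_e$ for $s\in K_e$;*
- **(P3)** *$A_e\Pi_wA_f=A_{ewf}$ for $e,f\in\Lambda$ and $w$ minimal in $W_{J_e}wW_{J_f}$, in which case $ewf\in\Lambda$.*

*These relations therefore present $\mathcal H_k(M,B)$ for every $k$. In characteristic $p$, that algebra is the algebra of a monoid with $|R|$ elements.*

For a commutative $\mathcal Z$-algebra $k$, a subscript $k$ denotes extension of scalars. Put $d_e=[W:W_{J_e}]$.

**Theorem D (integral structure).**

1. *$\mathcal H$ has a chain of ideals whose successive quotients are indexed by $\Lambda$. The quotient for $e$ is isomorphic to $\operatorname{Mat}_{d_e}(\mathcal H(W_{I_e}))$ with the scaled product $a*b=\delta_e\,ab$.*
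2. *If every $\delta_e$ is invertible in $k$, then $\mathcal H_k\cong\prod_{e}\operatorname{Mat}_{d_e}(\mathcal H_k(W_{I_e}))$. The same decomposition holds for $\mathcal H_k(M,B)$ whenever $p$ is invertible in $k$.*
3. *If $k$ is a field, with arbitrary values of the parameters, there are bijections*
$$\operatorname{Irr}\mathcal H_k\leftrightarrow\bigsqcup_{e:\ \delta_e\ne0\text{ in }k}\operatorname{Irr}\mathcal H_k(W_{I_e}),\qquad \operatorname{Irr}\mathcal D_k\leftrightarrow\bigsqcup_{e\in\Lambda}\operatorname{Irr}\mathcal H_k(W_{I_e}).$$
*Moreover, $\mathcal H_k$ is semisimple if and only if every $\delta_e$ is nonzero in $k$ and every $\mathcal H_k(W_{I_e})$ is semisimple.*

For Weyl groups with equal parameters, $\mathcal L$ is Putcha's algebra, and the splitting in D(2) is essentially his. Apart from that and the type $A$ results above, these theorems are, to my knowledge, new. In particular, integrality in Solomon's normalisation, positivity, and the results with noninvertible parameters are new already for general split reductive monoids. At the end we recover Godelle's Theorem 0.2, as an abstract isomorphism in the split case, over $\mathbb Z[1/p]$ instead of $\mathbb C$. No result of [Go] is used to prove Theorems A–D.

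The key step is Proposition 3, which proves $\mathbf q_{rr'}\mid\mathbf q_r\mathbf q_{r'}$ one reflecting wall at a time.

## 2. Weights and walls

The monoid $R$ is regular with commuting idempotents, so it is an inverse monoid. Hence $(xey)^*=y^{-1}ex^{-1}$, for $x,y\in W$ and $e\in E$, defines an anti-automorphism.

Fix $e\in\Lambda$ and drop the subscript $e$. The subgroup $W_K$ is normal in $W_J$. If $s\in I$ and $t\in K$, then $sts\in W_K$, which forces $st=ts$. So $W_J=W_I\times W_K$ and $\Phi_J=\Phi_I\sqcup\Phi_K$, and $W_K$ fixes $\Phi_I$ pointwise.

Any factorisation $r=xey$ with $x,y\in W$ and $e\in E$ can be brought to normal form by the moves
$$(x,e,y)\mapsto(xw^{-1},wew^{-1},wy)\quad(w\in W),\qquad (x,e,y)\mapsto(xw,e,y)\quad(we=e).\tag{1}$$
The normal form $xuez$ is unique. Indeed, $rr^*=xex^{-1}$ determines $e$ and $x$, then $r^*r=z^{-1}ez$ determines $z$, and finally $ue$ determines $u$.

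### Types of roots

For $e\in\Lambda$, define
$$\tau_e(\beta)=\begin{cases}*&\beta\in\Phi_{I_e},\\ 0&\beta\in\Phi_{K_e},\\ \pm&\beta\in\Phi^\pm\setminus\Phi_{J_e}.\end{cases}$$
This function is $W_{J_e}$-invariant, so we can extend the definition to $E$ by $\tau_{wew^{-1}}(w\beta)=\tau_e(\beta)$. For every $e\in E$, the reflection $s_\beta$ commutes with $e$ exactly when $\tau_e(\beta)\in\{*,0\}$. Also $s_\beta e=e$ exactly when $\tau_e(\beta)=0$.

**Lemma 1.** *Let $e,f\in E$ and $h=ef$. If $\tau_h(\beta)=*$, then $\tau_e(\beta)=\tau_f(\beta)=*$. If $\tau_h(\beta)=+$, then $(\tau_e(\beta),\tau_f(\beta))$ is $(+,+)$, $(+,*)$ or $(*,+)$. The same holds with $-$ in place of $+$.*

*Proof.* Conjugate the pair $h\le e$ into $\Lambda$. If $\tau_h(\beta)=*$, then $\tau_e(\beta)=*$ by (R3). If $\tau_h(\beta)=+$, then $\beta>0$, so $\tau_e(\beta)\ne-$. Also $\tau_e(\beta)\ne0$, because $s_\beta e=e$ implies $s_\beta h=h$.

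The same argument applies to $h\le f$. If both types were $*$, then $s_\beta$ would commute with $h$, which excludes $\tau_h(\beta)=+$. For the last assertion, replace $\beta$ by $-\beta$. ∎

Write $[\,\cdot\,]$ for the indicator of a condition. For $\kappa\in\{0,1\}$ and signs $a,c$, put
$$\omega_0(a,c)=0,\qquad \omega_*(a,c)=[a\ne c],$$
$$\omega_+(a,c)=[a=-]+\kappa[c=+],\qquad \omega_-(a,c)=\omega_+(-a,-c).$$

**Lemma 2.** *For any factorisation $r=xey$ with $x,y\in W$ and $e\in E$,*
$$\prod_{\{\pm\beta\}\subseteq\Phi}\mathbf q_\beta^{\ \omega_{\tau_e(\beta)}(\operatorname{sgn}x\beta,\ \operatorname{sgn}y^{-1}\beta)}=\begin{cases}\mathbf q_r&\text{if }\kappa=1,\\ \mathbf m_r&\text{if }\kappa=0.\end{cases}\tag{2}$$

*Proof.* Each exponent is unchanged by $\beta\mapsto-\beta$, so the product makes sense. The first move in (1) only reindexes it. In the second move, $w$ fixes the roots of type $*$ and permutes those of type $+$. Since $\omega_+$ is a function of $a$ plus a function of $c$, the product is again unchanged.

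We may therefore use the normal form $(xu)ez$. The roots of type $+$ form $\Phi^+\setminus\Phi_J$. This set is permuted by $u$, and it contains every positive root made negative by $x$ or by $z^{-1}$. It contributes $\mathbf q_x(\delta_e/\mathbf q_z)^\kappa$. For $\beta\in\Phi_I^+$ we have $z^{-1}\beta>0$, and $xu\beta<0$ if and only if $u\beta<0$. These roots contribute $\mathbf q_u$. ∎

**Proposition 3.** *For all $r,r'\in R$, we have $\mathbf q_{rr'}\mid\mathbf q_r\mathbf q_{r'}$ and $\mathbf m_{rr'}\mid\mathbf m_r\mathbf m_{r'}$ in $\mathcal Z$.*

*Proof.* Write $r=xe$ and $r'=fy$, so that $rr'=xhy$ with $h=ef$. Fix $\beta$, and let $a,b,c$ be the signs of $x\beta$, $\beta$, $y^{-1}\beta$. By Lemma 2 it suffices to prove
$$\omega_{\tau_h(\beta)}(a,c)\le \omega_{\tau_e(\beta)}(a,b)+\omega_{\tau_f(\beta)}(b,c).$$
This is trivial if $\tau_h(\beta)=0$. If $\tau_h(\beta)=*$, Lemma 1 reduces it to $[a\ne c]\le[a\ne b]+[b\ne c]$. Otherwise we may assume $\tau_h(\beta)=+$, and Lemma 1 leaves three cases.

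- For $(+,+)$, both terms on the left also occur on the right.
- For $(+,*)$, use $\kappa[c=+]\le\kappa[b=+]+[b\ne c]$.
- For $(*,+)$, use $[a=-]\le[a\ne b]+[b=-]$. ∎

Consequently
$$\mathcal N=\{r:\mathbf q_r=1\}=\{\nu_e:e\in\Lambda\}\quad\subseteq\quad\mathcal O=\{r:\mathbf m_r=1\}=\{ez:e\in\Lambda,\ z\in{}^{J_e}W\}$$
are submonoids of $R$.

### Signs

For $r=xey$, define left and right signs in $\{+,0,-\}=\{1,0,-1\}$ by
$$\sigma_{x\beta}(r)=\begin{cases}\operatorname{sgn}y^{-1}\beta&\tau_e(\beta)=*,\\ \tau_e(\beta)&\text{otherwise},\end{cases}\qquad \sigma'_{y^{-1}\beta}(r)=\begin{cases}\operatorname{sgn}x\beta&\tau_e(\beta)=*,\\ -\tau_e(\beta)&\text{otherwise}.\end{cases}$$
They are invariant under the moves (1), hence well defined. They change sign when the root does. We abbreviate $\sigma_{\alpha_s}$ to $\sigma_s$, and likewise for $\sigma'$. Then $\sigma_s(r)=0$ if and only if $sr=r$, and $\sigma'_s(r)=0$ if and only if $rs=r$.

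Multiplying $r$ by $s$ on either side affects only one factor of (2). Inspecting that factor gives
$$\mathbf q_{sr}=\mathbf q_s^{\sigma_s(r)}\mathbf q_r,\qquad \mathbf q_{rs}=\mathbf q_s^{\sigma'_s(r)}\mathbf q_r,\qquad \mathbf m_{rs}\in\{\mathbf m_r,\ \mathbf q_s^{\sigma'_s(r)}\mathbf m_r\}.\tag{3}$$

The anti-automorphism $r^\dagger=w_0r^*w_0$ replaces the pair of signs $(a,c)$ in (2) by $(-c,-a)$. From this and the definitions,
$$\mathbf q_{r^\dagger}=\mathbf q_r,\qquad \sigma_{-w_0\alpha}(r^\dagger)=\sigma'_\alpha(r).\tag{4}$$

Taking $x=1$ in (2) shows that $\mathbf m_r$ is the product of the $\mathbf q_\alpha$ with $\alpha>0$ and $\sigma_\alpha(r)=-$. Together with (4), this gives
$$\sigma_\alpha(o)\ge0\quad\text{and}\quad\sigma'_\alpha(\nu)\ge0\qquad(\alpha>0,\ o\in\mathcal O,\ \nu\in\mathcal N).\tag{5}$$

**Lemma 4.** *For $r\in R$, $o\in\mathcal O$ and $\alpha\in\Phi$, we have $\sigma_\alpha(ro)\in\{\sigma_\alpha(r),0\}$.*

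*Proof.* Write $r=xe$, $o=fy$, $h=ef$ and $\alpha=x\beta$. We may assume $\tau_h(\beta)\ne0$, so that $\tau_e(\beta)\neq0$.

If $\tau_e(\beta)=\pm$, then $\tau_h(\beta)=\tau_e(\beta)$ by Lemma 1, and we are done. If $\tau_e(\beta)=*$, then $\tau_h(\beta)=\tau_f(\beta)$ by Lemma 1, so $\sigma_\alpha(ro)=\sigma_\beta(o)\ne0$. By (5), this sign is $\operatorname{sgn}\beta$, which equals $\sigma_\alpha(r)$. ∎

### Tight words and minimal elements

Call a word $r=g_1\cdots g_l$ in the alphabet $S\cup\mathcal N$ *tight* if $\mathbf q_r=\prod\mathbf q_{g_i}$. By Proposition 3, every consecutive subword of a tight word is tight.

Every element has a tight word. To see this, let $r=xuez$ be in normal form and put $v=w_Jw_0$ and $J'=w_0Jw_0$. The element $v^{-1}$ maps $\Phi_J^+$ onto $\Phi_{J'}^+$, and $\Phi^+\setminus\Phi_J$ onto $\Phi^-\setminus\Phi_{J'}$. So the positive roots made negative by $z^{-1}v$ are the $-v^{-1}\beta$ with $\beta\in\Phi^+\setminus\Phi_J$ and $z^{-1}\beta>0$. Hence
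$$r=xu\,\nu_e\,(v^{-1}z),\qquad \mathbf q_{v^{-1}z}=\delta_e/\mathbf q_z.\tag{6}$$
Inserting reduced words for $xu$ and $v^{-1}z$ gives a tight word.

For $Y\subseteq S$, call $r$ *$Y$-minimal* if $\sigma'_s(r)\ge0$ for all $s\in Y$.

**Lemma 5.** *Let $r$ be $Y$-minimal, and let $w=s_1\cdots s_l$ be a reduced word in $W_Y$. Then:*

1. *$\sigma'_{s_i}(rs_1\cdots s_{i-1})\ge0$ for all $i$;*
2. *$\mathbf q_r\mid\mathbf q_{rw}$ and $\mathbf m_r\mid\mathbf m_{rw}$;*
3. *if $\mathbf q_{rw}=\mathbf q_r$, then $rs_i=r$ for all $i$.*

*Every coset in $R/W_Y$ contains exactly one $Y$-minimal element.*

*Proof.* Write $r=xey$ with $e\in\Lambda$. Let $\operatorname{ht}$ be the linear form equal to $1$ on all simple roots. Define a linear form $\xi$ by letting $\xi(\alpha_s)$ be $0$ for $s\in K_e$, be $\operatorname{ht}(x\alpha_s)$ for $s\in I_e$, and be $-C$ otherwise.

For large $C$ we have $\sigma'_\alpha(r)=\operatorname{sgn}\xi(y\alpha)$ for every root $\alpha$. By linearity, $\sigma'_\alpha(r)\ge0$ on all of $\Phi_Y^+$. Since $\sigma'_\alpha(rw')=\sigma'_{w'\alpha}(r)$ for $w'\in W$, this proves the first assertion. The second and third follow from (3).

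An element of a coset whose weight $\mathbf q_r$ has least degree is $Y$-minimal, by (3). The second and third assertions give uniqueness. ∎

## 3. Proof of Theorem A

We use the classical method of commuting operators [Hu, §7], as does [Go]. Let $V$ be the free $\mathbb Z[\mathbf q_s^{\pm1}]$-module on the $A_r$. Define
$$\lambda_sA_r=\begin{cases}A_{sr}&\sigma_s(r)\ge0,\\ \mathbf q_s^{-1}A_{sr}+(1-\mathbf q_s^{-1})A_r&\sigma_s(r)\le0,\end{cases}$$
$$\rho_sA_r=\begin{cases}A_{rs}&\sigma'_s(r)\ge0,\\ \mathbf q_s^{-1}A_{rs}+(1-\mathbf q_s^{-1})A_r&\sigma'_s(r)\le0.\end{cases}$$
In each definition the two formulas agree when the sign is $0$. Also put $\lambda_\nu A_r=A_{\nu r}$ for $\nu\in\mathcal N$, and $\rho_oA_r=A_{ro}$ for $o\in\mathcal O$.

**Every $\lambda$ commutes with every $\rho$.** This is clear for $\lambda_\nu$ and $\rho_o$. By Lemma 4, a formula that computes $\lambda_sA_r$ also computes $\lambda_sA_{ro}$, so $\lambda_s$ commutes with $\rho_o$. Applying $\dagger$ and (4), we see that $\lambda_\nu$ commutes with $\rho_t$ for $t\in S$.

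It remains to compare $\lambda_s\rho_t$ and $\rho_t\lambda_s$ on $A_r$. Write $r=ey$ and consider the condition
$$\tau_e(\alpha_s)=*\quad\text{and}\quad y\alpha_t=\pm\alpha_s .$$
If it fails, the definitions give $\sigma_s(rt)=\sigma_s(r)$ and $\sigma'_t(sr)=\sigma'_t(r)$. Then $\lambda_s$ acts by one formula on $A_r$ and $A_{rt}$, and $\rho_t$ acts by one formula on $A_r$ and $A_{sr}$. So the two composites agree.

If it holds, then $sr=rt$ and $\mathbf q_s=\mathbf q_t$. By (3), $\sigma_s$ and $\sigma'_t$ agree on $r$ and on $sr$. Thus $\lambda_s=\rho_t$ on the invariant span of $A_r$ and $A_{sr}$, and again the composites agree.

**The algebra.** For a tight word $r=g_1\cdots g_l$, formula (3) gives
$$\lambda_{g_1}\cdots\lambda_{g_l}A_1=A_r=\rho_{g_l}\cdots\rho_{g_1}A_1.$$
Let $\mathcal L$ be the algebra generated by the $\lambda$'s. The first equality shows that evaluation at $A_1$ maps $\mathcal L$ onto $V$. The second equality, together with commutation, shows that evaluation is injective.

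We use it to identify $\mathcal L$ with $V$. Then $\lambda_g$ is left multiplication by $A_g$. The operator $\rho_g$ commutes with all left multiplications and sends $A_1$ to $A_g$, so it is right multiplication by $A_g$.

By (3), the formulas for the $\lambda$'s are the rules in the theorem. These rules determine the product, because $T_r=T_{g_1}\cdots T_{g_l}$ for a tight word. Concatenating tight words also shows that
$$A_rA_{r'}=A_{rr'}\quad\text{whenever}\quad\mathbf q_{rr'}=\mathbf q_r\mathbf q_{r'}.\tag{7}$$

**Positivity.** By Proposition 3, $\mathbf q_r/\mathbf q_{\nu r}$ is a monomial in $\mathcal Z$ for $\nu\in\mathcal N$. So left multiplication by each $T_g$, with $g\in S\cup\mathcal N$, has a matrix over $\mathcal Z_+$ in the basis $(T_r)$. Every $T_r$ is a product of such $T_g$, which proves the first positivity statement.

For the second, (7) gives $D_{xuez}=T_{xu}A_{ez}$. It therefore suffices to treat right multiplication by $A_o$, for $o\in\mathcal O$, and by $T_s$. We have
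$$D_rA_o=\frac{\mathbf m_r}{\mathbf m_{ro}}D_{ro},\qquad D_rT_s=\begin{cases}\dfrac{\mathbf q_s\mathbf m_r}{\mathbf m_{rs}}D_{rs}&\sigma'_s(r)\ge0,\\[2mm] \dfrac{\mathbf m_r}{\mathbf m_{rs}}D_{rs}+(\mathbf q_s-1)D_r&\sigma'_s(r)<0.\end{cases}$$
All three fractions are monomials in $\mathcal Z$, by Proposition 3 and (3). ∎

## 4. Proof of Theorem B

A dot denotes a representative in $\bar N$, and $X_s=X_{\alpha_s}$. Note that $Hn=nH$ for every $n\in\bar N$. We use the following standard facts [Ca, Ch. 2].

- $U$ is generated by the $X_\alpha$ with $\alpha>0$.
- $U=X_sU_s=U_sX_s$, where $U_s=U\cap\dot sU\dot s^{-1}$ is normalised by $\dot s$ and meets $X_s$ trivially.
- $X_{-\alpha_s}\setminus\{1\}\subseteq BsB$.

**Lemma 6.** *Let $n\in\bar N$ have image $r$.*

1. *If $\sigma_\alpha(r)\ge0$, then $X_\alpha n\subseteq nU$.*
2. *If $\sigma'_\alpha(r)\ge0$, then $nX_\alpha\subseteq Un$.*
3. *If $\sigma'_\alpha(r)=0$, then $nX_\alpha=nX_{-\alpha}$.*

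*Proof.* Write $n=\dot xe\dot y$ with $e\in\Lambda$. First suppose $\tau_e(\beta)=0$. The homomorphism $l\mapsto le$ on $L_{J_e}$ takes the same value on $\dot s_\beta$ as on some element of $H$. Since $\dot s_\beta$ conjugates $X_\beta$ to $X_{-\beta}$, while $H$ normalises $X_\beta$, we get $X_\beta e=X_{-\beta}e$. This proves the third assertion.

For the first, put $\beta=x^{-1}\alpha$, so that $X_\alpha n=\dot xX_\beta e\dot y$. If $\tau_e(\beta)=+$, this set is $\{n\}$. If $\tau_e(\beta)=*$, it is $nX_{y^{-1}\beta}$, and $y^{-1}\beta>0$ by hypothesis. If $\tau_e(\beta)=0$, it equals both $nX_{y^{-1}\beta}$ and $nX_{-y^{-1}\beta}$, and one of these two roots is positive.

The second assertion follows in the same way from $nX_\alpha=\dot xeX_{y\alpha}\dot y$. ∎

By Lemma 6, (5) and the factorisations of $U$, we obtain
$$\begin{aligned}\dot sUn&\subseteq U\dot snU&&\text{if }\sigma_s(r)\ge0,\qquad& U\dot o&\subseteq\dot oU&&\text{if }o\in\mathcal O,\\ nU\dot s&\subseteq Un\dot sU&&\text{if }\sigma'_s(r)\ge0,\qquad& U\dot\nu&=\dot\nu U&&\text{if }\nu\in\mathcal N.\end{aligned}\tag{8}$$
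The same formulas hold with $B$ in place of $U$.

**Parts 1 and 2.** The element $a_r=\varepsilon\dot r\varepsilon$ is the average of $BrB$. By (M3), these elements form a basis of $\varepsilon\mathbb QM\varepsilon$. By (8), $a_\nu a_r=a_{\nu r}$ for $\nu\in\mathcal N$, and $a_sa_r=a_{sr}$ when $\sigma_s(r)\ge0$.

If $\sigma_s(r)<0$, then $a_r=a_sa_{sr}$. Iwahori's relation $a_s^2=q_s^{-1}a_1+(1-q_s^{-1})a_s$ then gives
$$a_sa_r=q_s^{-1}a_{sr}+(1-q_s^{-1})a_r.$$
So $A_r\mapsto a_r$ is an algebra isomorphism $\mathbb Q\otimes\mathcal L\cong\varepsilon\mathbb QM\varepsilon$. We identify the two algebras.

Next we count. Suppose $\sigma_s(r)=+$. By (8),
$$BsrB=BsB\cdot BrB=\bigcup_{x\in X_s}x\dot sBrB .$$
This union is disjoint. Otherwise some element of $X_{-\alpha_s}\setminus\{1\}\subseteq BsB$ would carry a point of $BrB$ into $BrB$, and $BsrB$ would meet $BrB$. Therefore
$$|BsrB|=q_s|BrB|,\qquad |BsrB/B|=q_s|BrB/B|.$$
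In the same way, $|BrsB|=q_s|BrB|$ when $\sigma'_s(r)=+$.

Building $r$ from $\nu_e$ along the tight word (6) now gives $|BrB|=q_r|B\nu_eB|$. This proves part 1.

By (8), $|BezB/B|=1$. Multiplying on the left along a reduced word for $xu$ gives $|BrB/B|=m_r$. Embed $\mathbb Z[M/B]$ in $\mathbb QM\varepsilon$ by $xB\mapsto x\varepsilon$. Then $[BrB]$ becomes $m_ra_r=D_r$, and the corresponding endomorphism is right multiplication by $D_r$. This proves part 2 over $\mathbb Z$. The double coset basis and its structure constants are compatible with base change, so part 2 holds for every $k$.

**Part 3.** Let $P=BW_YB$, and let $r$ be $Y$-minimal. By Lemma 5 and (8),
$$BrB\cdot BwB=BrwB\qquad(w\in W_Y).\tag{9}$$
So the $B$-orbits on $M/P$ are indexed by the $Y$-minimal elements.

We claim that $BrB/B\to BrP/P$ is bijective. It suffices to show that any $b\in B$ fixing $\dot rP$ also fixes $\dot rB$. Write $b\dot r=\dot rg$, with $g\in BwB$ and $w\in W_Y$. By (9), $rw=r$. By Lemma 5, $rs=r$ for every letter $s$ of a reduced word for $w$. For such $s$, Lemma 6(3) gives
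$$\dot rB\dot sB=\dot rX_s\dot sB=\dot rX_{-\alpha_s}\dot sB=\dot r\dot sB=\dot rB .$$
Hence $\dot rg\in\dot rB$, proving the claim.

Embed $\mathbb Z[M/P]$ in $\mathbb QM\varepsilon_P$. By the claim, its $B$-orbit sums are the $D_r\varepsilon_P$ with $r$ $Y$-minimal. For arbitrary $r$, let $\bar r$ be the $Y$-minimal element of $rW_Y$. Then
$$D_r\varepsilon_P=(m_r/m_{\bar r})\,D_{\bar r}\varepsilon_P,\tag{10}$$
and $\mathbf m_r/\mathbf m_{\bar r}$ is a monomial in $\mathcal Z$ by Lemma 5.

Let $P'=BW_{Y'}B$. Taking supports in the multiplication rules shows that $P'rP$ is the union of the $Br'B$ with $r'\in W_{Y'}rW_Y$. Thus $P'\backslash M/P$ is in bijection with $W_{Y'}\backslash R/W_Y$. Moreover $[Z]=D_Z\varepsilon_P$, where $D_Z$ is the sum of the $D_r$ over the $Y$-minimal $r$ in the corresponding double coset.

For $Z'\in P''\backslash M/P'$, the composite homomorphism is right multiplication by
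$$[Z'][Z]=D_{Z'}\varepsilon_{P'}[Z]=D_{Z'}D_Z\varepsilon_P .$$
Expand this using Theorem A and (10). The coefficient of each $B$-orbit sum is the value of a polynomial in $\mathcal Z_+$ determined by the Renner system. The coefficient of a $P''$-orbit sum equals that of any $B$-orbit sum contained in it. This proves part 3.

**Part 4.** We have $M=U\bar NU$, and $UnU$ determines $r$ by (M3). So the distinct $y_n$ form a basis. By (8),
$$y_{\dot\nu}y_n=(q_r/q_{\nu r})\,y_{\dot\nu n},\qquad y_{\dot s}y_n=\begin{cases}y_{\dot sn}&\sigma_s(r)=+,\\ q_sy_{\dot sn}&\sigma_s(r)=0.\end{cases}$$

For $1\ne x\in X_s$, choose a representative $n_x$ of $s$ with $\dot sx\dot s^{-1}\in Un_xU$. Averaging over $X_s$ gives Yokonuma's relation
$$y_{\dot s}y_{\dot s^{-1}}=q_sy_1+\sum_{x\ne1}y_{n_x}.$$
If $\sigma_s(r)=-$, then $y_n=y_{\dot s^{-1}}y_{\dot sn}$, so
$$y_{\dot s}y_n=q_sy_{\dot sn}+\sum_{x\ne1}y_{n_x\dot sn}.$$

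All these coefficients are nonnegative integers, by Proposition 3. Lifting a tight word expresses each $y_n$ as a product of elements $y_{\dot s}$ and $y_{\dot\nu}$. This proves part 4. ∎

## 5. Proof of Theorem C

**The relations hold.** For $s\in J_e$, both $\sigma_s(e)$ and $\sigma'_s(e)$ are nonnegative. So $A_sA_e=A_{se}=A_eA_s$, which gives (P1) and (P2).

For $z\in{}^{J_e}W$ we have $\mathbf q_{ez}\mathbf q_{z^{-1}}=\delta_e=\mathbf q_e$. By (7), $A_{ez}A_{z^{-1}}=A_e$. Hence
$$A_{ez}=A_e\Pi_z,\qquad D_{xuez}=T_xT_uA_e\Pi_z.\tag{11}$$
In particular, the proposed elements generate $\mathcal D$.

Let $w$ be minimal in $W_{J_e}wW_{J_f}$. Since $f\in\mathcal O$, we get $A_e\Pi_wA_f=A_{ew}A_f=A_{ewf}$.

Both $ewf=(ew)f$ and $(ewf)^*=(fw^{-1})e$ lie in the monoid $\mathcal O$. Write $ewf=hz$ with $h\in\Lambda$ and $z\in{}^{J_h}W$. Then $(ewf)^*=z^{-1}h$ is in normal form, so $\mathbf q_z=\mathbf m_{z^{-1}h}=1$. Thus $z=1$ and $ewf\in\Lambda$.

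**The relations suffice.** Let $\widetilde{\mathcal D}$ be the algebra defined by the presentation. The $\Pi_w$ form a basis of $\mathcal H(W)$, being unitriangular in the $T_w$. They multiply when lengths add. Therefore
$$\mathcal H(W)=\sum_{x\in W^{J_e}}T_x\mathcal H(W_{J_e})=\sum_{z\in{}^{J_e}W}\mathcal H(W_{J_e})\Pi_z=\sum_w\mathcal H(W_{J_e})\Pi_w\mathcal H(W_{J_f}),$$
where the last sum runs over minimal double coset representatives.

The last expression and (P1)–(P3) show that $\sum_e\mathcal H(W)A_e\mathcal H(W)$ is closed under multiplication. It is therefore all of $\widetilde{\mathcal D}$. The first two expressions, with (P1) and (P2), show that it is spanned by the elements $T_xT_uA_e\Pi_z$. By (11), these map to a basis of $\mathcal D$. So $\widetilde{\mathcal D}\cong\mathcal D$.

**Characteristic $p$.** Here every $q_s$ vanishes. In terms of the $\Pi_s$, the relations become the braid relations together with
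$$\Pi_s^2=\Pi_s,\quad \Pi_sA_e=A_e\Pi_s\ \ (s\in J_e),\quad \Pi_sA_e=A_e\ \ (s\in K_e),\quad A_e\Pi_wA_f=A_{ewf}.$$
This is a monoid presentation. The algebra of that monoid is free of rank $|R|$, so the monoid has $|R|$ elements. ∎

For the rook monoid, the inverse in (P3) is familiar from [HR], and the relations at $q=0$ are of the kind studied in [GH].

## 6. Proof of Theorem D

List $\Lambda$ as $e_1,\dots,e_n$ so that $e_i\le e_j$ implies $i\le j$. By (R1), each $\bigcup_{j\le i}We_jW$ is an ideal of $R$. By the multiplication rules of §3, the corresponding basis elements span ideals $\mathcal H_{(i)}\subseteq\mathcal H$ and $\mathcal D_{(i)}\subseteq\mathcal D$.

**Part 1.** We compute a sandwich matrix, following the method of Munn and of Putcha [P93]. Fix $e=e_i$, drop the subscript $e$, and put $v=w_Jw_0$ and $\nu=ev$. Congruences are modulo $\mathcal H_{(i-1)}$.

By (R1), comparable conjugate idempotents are equal. Since $ewe=(e\cdot wew^{-1})w$, it follows that $ewe\in WeW$ exactly when $w\in W_J$. Hence $\nu w\nu\in WeW$ exactly when $w\in v^{-1}W_J$.

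Note that $v^{-1}\in W^J$ and $\mathbf q_{v^{-1}}=\delta_e$. Define a $\mathcal Z$-linear map $\phi:\mathcal H(W)\to\mathcal H(W_I)$ by
$$\phi(T_{v^{-1}ut})=\mathbf q_tT_u\quad(u\in W_I,\ t\in W_K),\qquad \phi(T_w)=0\quad(w\notin v^{-1}W_J).$$
It is right $\mathcal H(W_I)$-linear. Since $T_\nu T_wT_\nu=\mathbf q_wA_{\nu w\nu}$, we obtain
$$T_\nu hT_\nu\equiv\delta_e\,\phi(h)\,T_\nu\qquad(h\in\mathcal H(W)).\tag{12}$$

By (6), the map
$$(a_{x,z})\longmapsto\sum_{x\in W^J,\ z\in{}^JW}T_x\,a_{x,z}\,T_\nu T_{v^{-1}z}$$
is a linear bijection from $W^J\times{}^JW$ matrices over $\mathcal H(W_I)$ onto $\mathcal H_{(i)}/\mathcal H_{(i-1)}$. By (12), the product becomes
$$(a,b)\mapsto\delta_e\,a\Gamma b,\qquad \Gamma_{z,x}=\phi(T_{v^{-1}z}T_x).$$

Now $\ell(v^{-1}z)=\ell(v)-\ell(z)$ by (6), and $v^{-1}$ is the unique shortest element of $v^{-1}W_J$. So $\Gamma_{z,x}=0$ when $\ell(x)<\ell(z)$. When $\ell(x)=\ell(z)$, the only possible term of length $\ell(v)$ in $T_{v^{-1}z}T_x$ is $T_{v^{-1}zx}$. In that case $\Gamma_{z,x}$ is $1$ if $z=x^{-1}$, and $0$ otherwise.

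Identify ${}^JW$ with $W^J$ by inversion and order by length. Then $\Gamma$ is unitriangular, hence invertible over $\mathcal H(W_I)$. The map $a\mapsto a\Gamma$ transforms the product into $\delta_e\,ab$.

**Part 2.** If $\delta_e$ is invertible in $k$, then $a\mapsto\delta_ea$ identifies the quotient for $e$ with the ordinary matrix algebra. An ideal that has an identity element is a direct factor, so induction along the chain gives the decomposition. If $p$ is invertible, then so is every $q_s$, and $\mathcal H_k=\mathcal D_k\cong\mathcal H_k(M,B)$.

**Part 3.** Let $V$ be a simple $\mathcal H_k$-module, and let $i$ be least with $\mathcal H_{(i)}V\ne0$. Then $\mathcal H_{(i)}V=V$, so the $i$th quotient does not square to zero. This means $\delta_{e_i}\ne0$ in $k$.

That quotient is then a matrix algebra over $\mathcal H_k(W_{I_{e_i}})$, and it is a direct factor of $(\mathcal H/\mathcal H_{(i-1)})_k$. Its simple modules are exactly the simple $\mathcal H_k$-modules with this value of $i$. This gives the first bijection.

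If some $\delta_e$ vanishes, a quotient of $\mathcal H_k$ has a nonzero ideal of square zero. Together with part 2, this proves the semisimplicity criterion.

Finally, let $e=e_i$ and $\mathcal Q=(\mathcal D/\mathcal D_{(i-1)})_k$. By (11), the image of $\mathcal D_{(i)}$ in $\mathcal Q$ spans the ideal generated by the idempotent $A_e$, and this ideal is spanned by $\mathcal H_k(W)A_e\mathcal H_k(W)$. If $w\ne1$ is minimal in $W_JwW_J$, then $ewe<e$. So (P1)–(P3) give
$$A_e\mathcal QA_e=\mathcal H_k(W_I)A_e\cong\mathcal H_k(W_I),$$
where the isomorphism holds because the $T_uA_e=D_{ue}$ are linearly independent in $\mathcal Q$.

For any idempotent $a$ of an algebra $\mathcal Q$, the simple modules not killed by $a$ correspond bijectively to the simple $a\mathcal Qa$-modules [Gr, §6.2]. Applying this for each $i$ gives the second bijection. ∎

**Comparison with Godelle's algebra.** Take equal parameters and invert $\mathbf q$. The generic algebra $\mathcal G$ of [Go] is free of rank $|R|$. It is generated by elements $G_s,G_e$ satisfying the Hecke relations, the analogues of (P1) and (P2), and $G_eG_wG_f=\mathbf q^{\ell(w)}G_{ewf}$.

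By Theorem C, the assignments
$$\mathbf q\mapsto\mathbf q^{-1},\qquad T_s\mapsto G_s^{-1},\qquad A_e\mapsto G_e$$
define a surjective semilinear homomorphism $\mathcal L\to\mathcal G$. It is bijective because the ranks agree.

By Theorem D(2), the Kazhdan–Lusztig involution, applied to matrix entries, is a semilinear automorphism of $\mathcal L$. Composing the two maps gives a linear isomorphism $\mathcal L\cong\mathcal G$. So when all $q_s$ equal $q$, the abstract isomorphism asserted in [Go, Theorem 0.2] holds over $\mathbb Z[1/p]$, although it is not given by the map proposed there.
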